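\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Spanning Trees and the ABCT Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, for all $k$ and $n$, the cohomology class of the ABCT variety $V(k,n)$, the Veronese image of $\Gr(2,n)$ in $\Gr(k,n)$. This solves a problem of Lam, whose case $k=3$ is due to Agostini, Ramesh and Shen. The answer is a closed formula in the Chern roots of the tautological bundles. It has one term for each tree on $k$ labeled vertices, and it holds equivariantly. We also prove that every Schubert coefficient of the class is strictly positive, so that $V(k,n)$ meets every subvariety of complementary dimension. Gale duality becomes an identity between a sum over trees on $k$ vertices and a sum over trees on $n-k$ vertices.
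\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Veronese image} Let $2\le k\le n-2$ and put $\ell=n-k$. Applying the Veronese map $(u,v)\mapsto(u^{k-1},u^{k-2}v,\ldots,v^{k-1})$ to the columns of a $2\times n$ matrix gives a rational map $\Gr(2,n)\dashrightarrow\Gr(k,n)$. The closure of its image is the \emph{ABCT variety} $V(k,n)$. Equivalently, $V(k,n)$ is the closure of the set of subspaces
\begin{equation}\label{eq:GRS}
\{(c_1f(p_1),\ldots,c_nf(p_n))~|~f\in\CC[z],\ \deg f<k\}\subseteq\CC^n,
\end{equation}
where the $p_i\in\CC$ are distinct and the $c_i$ are nonzero. It has dimension $2n-4$, and the torus orbit of a general point corresponds to a configuration of $n$ points on a rational normal curve in $\PP^{k-1}$. The name refers to the work of Arkani-Hamed, Bourjaily, Cachazo and Trnka \cite{ABCT11}, where this variety links the twistor string and Grassmannian formulas for scattering amplitudes.

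Lam \cite{Lam24} posed the problem of determining the class $[V(k,n)]\in H^*(\Gr(k,n))$. For $k=2$ the variety is the whole Grassmannian. For $k=3$, Agostini, Ramesh and Shen \cite{ARS24} obtained a recursive formula by exhibiting $V(3,n)$ as a degeneracy locus, and duality then gives the case $\ell=3$. Their method rests on the fact that a conic is a hypersurface, so that lying on a conic is a determinantal condition. It does not apply when $k,\ell\ge4$.

We give a closed formula in all cases. Let $T$ be a tree with vertex set $\{1,\ldots,k\}$. Write $d_a$ for the degree of a vertex $a$, and $b\sim a$ if $ab$ is an edge. Set
\begin{align*}
w_T(x)&=(-1)^{k-1}\prod_{ab\in T}\frac{1}{(x_a-x_b)^2}\ \prod_{a=1}^k\Bigl(\sum_{b\sim a}\frac{1}{x_b-x_a}\Bigr)^{d_a-2},\\
\kappa_T(x;y)&=\sum_{ab\in T}\ \prod_{i\ne a,b}(x_i+y),
\end{align*}
where $ab\in T$ runs over the $k-1$ edges.

\begin{theorem}\label{thm:class}
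The sum over all trees on $\{1,\ldots,k\}$
\[\Phi_{k,\ell}(x;y):=\sum_T w_T(x)\prod_{j=1}^{\ell}\kappa_T(x;y_j)\]
is a polynomial with integer coefficients, symmetric in $x_1,\ldots,x_k$ and in $y_1,\ldots,y_\ell$. If the $x_i$ are the Chern roots of the dual tautological subbundle $\mathcal{S}^\vee$ on $\Gr(k,n)$ and the $y_j$ are those of the quotient bundle $\mathcal{Q}$, then
\[[V(k,n)]=\Phi_{k,\ell}(x;y),\]
both in ordinary and in $(\CC^*)^n$-equivariant cohomology.
\end{theorem}

The proof has two steps. In \S\ref{sec:cauchy} we use the $S_n$-symmetry of $V(k,n)$ to reduce to a single affine chart, in which the first $k$ points of the configuration are the coordinate points of $\PP^{k-1}$. In \S\ref{sec:maps} we resolve this chart by stable maps and apply Kontsevich's localization method \cite{Kon95}. The only torus-fixed degenerations of a rational normal curve through all the coordinate points are spanning trees of coordinate lines, and this makes the sum explicit.

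\subsection{Schubert coefficients} Write
\[[V(k,n)]=\sum_\mu c_\mu(k,n)\,\sigma_\mu,\]
where $\mu$ runs over the partitions of $(k-2)(\ell-2)$ with at most $k$ rows and $\ell$ columns. These integers can be read off once the $y_j$ are eliminated. Factor $\kappa_T(x;y)=(k-1)\prod_{s=1}^{k-2}(y+r_{T,s})$ over an algebraic closure of $\mathbb{Q}(x)$, and let $h_\ell$ denote the complete homogeneous symmetric polynomial of degree $\ell$.

\begin{corollary}\label{cor:schur}
The expression
\[F_{k,\ell}(x):=(k-1)^\ell\sum_T w_T(x)\prod_{s=1}^{k-2}h_\ell(x_1,\ldots,x_k,r_{T,s})\]
is a symmetric polynomial, and $c_\mu(k,n)$ is the coefficient in it of the Schur polynomial $s_\mu$.
\end{corollary}

For instance, in the first case beyond \cite{ARS24} we find in \S\ref{sec:examples} that
\[[V(4,8)]=12\sigma_4+52\sigma_{31}+66\sigma_{22}+52\sigma_{211}+12\sigma_{1111}.\]
One coefficient was already known for every $k$. When $\mu$ is the $(k-2)\times(\ell-2)$ rectangle, $c_\mu(k,n)$ counts one sector of solutions to the scattering equations. It equals the Eulerian number counting permutations of $n-3$ letters with $k-2$ descents \cite{SV09,CHY13,EPS24}. This is the $66$ above.

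The sum over trees has signs, so it does not show which coefficients vanish. We settle this by a separate argument in \S\ref{sec:positive}.

\begin{theorem}\label{thm:positive}
All the coefficients $c_\mu(k,n)$ are strictly positive. Moreover, $V(k,n)$ meets every closed subvariety of $\Gr(k,n)$ of codimension at most $2n-4$.
\end{theorem}

The subspaces \eqref{eq:GRS} are the generalized Reed--Solomon codes over $\CC$. The theorem therefore has the following consequence for interpolation.

\begin{corollary}\label{cor:codes}
Let $A\subseteq B\subseteq\CC^n$ be a general pair of nested subspaces with $\dim A=a\le k$ and $\operatorname{codim}B=b\le\ell$. There is a generalized Reed--Solomon code $L$ of dimension $k$ with $A\subseteq L\subseteq B$ if and only if $(k-a)(\ell-b)\ge(k-2)(\ell-2)$.
\end{corollary}

\subsection{Gale duality} By a theorem of Goppa, the Gale transform of points on a rational normal curve again lies on a rational normal curve; see \cite{EP00}. Theorem \ref{thm:class} treats $k$ and $\ell$ quite differently, so this symmetry becomes a nontrivial identity, which we prove in \S\ref{sec:gale}.

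\begin{corollary}\label{cor:gale}
For all $k,\ell\ge2$ we have $\Phi_{k,\ell}(x;y)=\Phi_{\ell,k}(y;x)$.
\end{corollary}

\section{Cauchy matrices}\label{sec:cauchy}

All varieties are complex. Let $\Mat_{k,\ell}$ denote the space of $k\times\ell$ matrices.

\begin{definition}
A \emph{Cauchy matrix} is a matrix
\[\Bigl(\frac{a_ib_j}{q_j-p_i}\Bigr)_{i,j}\in\Mat_{k,\ell}\]
with $p_1,\ldots,p_k,q_1,\ldots,q_\ell$ distinct and all $a_i,b_j$ nonzero. We write $\Cau_{k,\ell}\subseteq\Mat_{k,\ell}$ for the closure of the set of Cauchy matrices.
\end{definition}

The variety $\Cau_{k,\ell}$ is irreducible, and it is invariant under scaling and permuting the rows and the columns. Inverting each entry of a general Cauchy matrix gives a general matrix of rank two. Hence $\dim\Cau_{k,\ell}=2k+2\ell-4$.

We identify $\Mat_{k,\ell}$ with an open subset of $\Gr(k,n)$ by sending $C$ to the row span of $[\,I_k\,|\,C\,]$. The next fact is familiar in coding theory \cite{RS85}.

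\begin{lemma}\label{lem:chart}
We have $V(k,n)\cap\Mat_{k,\ell}=\Cau_{k,\ell}$.
\end{lemma}

\begin{proof}
In \eqref{eq:GRS} put $q_j=p_{k+j}$ and $g(z)=\prod_{i\le k}(z-p_i)$. The polynomials
\[f_i(z)=\frac{g(z)}{c_i\,g'(p_i)\,(z-p_i)},\qquad i=1,\ldots,k,\]
give a basis of the form $[\,I_k\,|\,C\,]$. Here $C$ is the Cauchy matrix with $a_i=1/(c_ig'(p_i))$ and $b_j=c_{k+j}g(q_j)$. Every Cauchy matrix arises in this way, and the lemma follows by taking closures.
\end{proof}

Let $\TT=(\CC^*)^n$ act on $\CC^n$ with characters $t_1,\ldots,t_n$, and put $x_i=-t_i$ and $y_j=t_{k+j}$. Then $\Mat_{k,\ell}$ is a representation of $\TT$ in which the position $(i,j)$ has weight $x_i+y_j$. The equivariant class of $\Cau_{k,\ell}$ is a polynomial
\[\Psi_{k,\ell}(x;y):=[\Cau_{k,\ell}]\in H^*_\TT(\Mat_{k,\ell})=\mathbb{Z}[x_1,\ldots,x_k,y_1,\ldots,y_\ell].\]
It is symmetric in each of the two sets of variables, so it can be evaluated on the Chern roots of $\mathcal{S}^\vee$ and $\mathcal{Q}$.

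\begin{lemma}\label{lem:global}
The equivariant class of $V(k,n)$ is $\Psi_{k,\ell}(\mathcal{S}^\vee;\mathcal{Q})$.
\end{lemma}

\begin{proof}
A class in $H^*_\TT(\Gr(k,n))$ is determined by its restrictions to the fixed points. These are the coordinate subspaces $L_I$ with $|I|=k$. Since $V(k,n)$ is invariant under permutations of the coordinates, Lemma \ref{lem:chart} describes it in the standard chart around each $L_I$. The restriction of $[V(k,n)]$ to $L_I$ is therefore
\[\Psi_{k,\ell}\bigl((-t_i)_{i\in I};(t_j)_{j\notin I}\bigr).\]
The two lists of arguments are the weights of $\mathcal{S}^\vee$ and of $\mathcal{Q}$ at $L_I$.
\end{proof}

\begin{remark}
For $k,\ell\ge3$ the cone $\Cau_{k,\ell}$ is not invariant under $\mathrm{GL}_k\times\mathrm{GL}_\ell$, so it does not define a degeneracy condition for maps of vector bundles. Invariance under the normalizer of the torus is all that Lemma \ref{lem:global} needs.
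\end{remark}

\section{Stable maps}\label{sec:maps}

\subsection{Background} The stack $\M_{0,n}(\PP^r,d)$ of genus zero stable maps is a smooth, proper and irreducible Deligne--Mumford stack of dimension $rd+r+d+n-3$. Maps with smooth domain form a dense open substack. At a stable map $f:(C,\mathbf{p})\to\PP^r$ we have $H^1(C,f^*T_{\PP^r})=0$, and the tangent space $\mathcal{T}_f$ fits into an exact sequence
\begin{equation}\label{eq:tangent}
0\to\mathrm{aut}(C,\mathbf{p})\to H^0(C,f^*T_{\PP^r})\to\mathcal{T}_f\to\mathrm{Def}(C,\mathbf{p})\to0.
\end{equation}
See \cite{Kon95,FP97}. If a torus acts on a smooth proper Deligne--Mumford stack $X$, then the localization formula states that
\begin{equation}\label{eq:loc}
\int_X\gamma=\sum_Z\int_Z\frac{\gamma|_Z}{e(N_{Z/X})},
\end{equation}
where $Z$ runs over the components of the fixed locus \cite{Kon95,GP99}. We also need the standard integral
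\begin{equation}\label{eq:psi}
\int_{\M_{0,m}}\prod_{i=1}^d\frac{1}{\omega_i-\psi_i}=\Bigl(\prod_{i=1}^d\frac{1}{\omega_i}\Bigr)\Bigl(\sum_{i=1}^d\frac{1}{\omega_i}\Bigr)^{m-3},\qquad 1\le d\le m,
\end{equation}
for $m\ge3$ \cite{Kon95}.

\subsection{Proof of Theorem \ref{thm:class}} By Lemma \ref{lem:global} it suffices to prove that $\Psi_{k,\ell}=\Phi_{k,\ell}$ as rational functions. We express $\Psi_{k,\ell}$ as an integral over a space of curves and then evaluate the integral with \eqref{eq:loc}.

\subsubsection*{Setup} Let $E=\CC^k$ carry the weights $x_1,\ldots,x_k$, so that $\Mat_{k,\ell}=\bigoplus_jE\otimes\CC_{y_j}$. Let $\PP$ be the space of lines in $E$, with coordinate points $o_1,\ldots,o_k$. The tangent space $\tau_a$ of $\PP$ at $o_a$ has weights $x_b-x_a$ for $b\ne a$. Define
\[X:=\{f\in\M_{0,n}(\PP,k-1)~|~\ev_a(f)=o_a\text{ for }a=1,\ldots,k\}.\]

The map $(\ev_1,\ldots,\ev_k)$ is $\mathrm{GL}(E)$-equivariant. The orbit of $(o_1,\ldots,o_k)$ is open, and its stabilizer is the diagonal torus $D$. So the preimage of this orbit is the open substack $\mathrm{GL}(E)\times^DX$. Since $D$ is connected, $X$ is smooth, proper and irreducible, and maps with smooth domain are dense in it. Its dimension is
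\[(k^2+n-4)-k(k-1)=k+n-4.\]

\subsubsection*{The resolution} Consider the subbundle
\[\mathcal{L}:=\bigoplus_{j=1}^\ell\ev_{k+j}^*\mathcal{O}(-1)\otimes\CC_{y_j}\ \subseteq\ X\times\Mat_{k,\ell}.\]
Its total space is irreducible of dimension $2n-4$, and the projection $\rho:\mathcal{L}\to\Mat_{k,\ell}$ is proper and $\TT$-equivariant.

\begin{lemma}\label{lem:birational}
The morphism $\rho$ is birational onto $\Cau_{k,\ell}$.
\end{lemma}

\begin{proof}
Let $\mathcal{L}^\circ$ be the dense open locus where the domain curve is smooth and no column of the matrix vanishes. At a point of $\mathcal{L}^\circ$, the map $f$ has degree $k-1$ and its image spans $\PP$. So $f$ is an isomorphism onto a rational normal curve, and it has no automorphisms. Choose a coordinate $z$ in which the marked points $p_1,\ldots,p_k,q_1,\ldots,q_\ell$ are finite. The $i^{\text{th}}$ coordinate of $f$ vanishes at every $p_r$ with $r\ne i$, so
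\[f(z)=\Bigl[\frac{a_1}{z-p_1}:\cdots:\frac{a_k}{z-p_k}\Bigr]\]
with all $a_i\ne0$. Thus $\rho(\mathcal{L}^\circ)$ is the set of Cauchy matrices.

The columns of such a matrix, together with the $o_a$, are $n\ge k+2$ distinct points of the curve. Any $k+2$ of them are in linearly general position, so they lie on only one rational normal curve \cite[Theorem 1.18]{Har92}. The matrix therefore determines the curve and its marked points. Hence $\rho$ is injective on $\mathcal{L}^\circ$, and so it is birational onto its image.
\end{proof}

The class of $\mathcal{L}$ in $X\times\Mat_{k,\ell}$ is the Euler class of the quotient bundle. Pushing it forward and using Lemma \ref{lem:birational}, we obtain
\begin{equation}\label{eq:integral}
\Psi_{k,\ell}=\int_X\prod_{j=1}^\ell\ev_{k+j}^*\gamma_j,\qquad\gamma_j:=e\bigl((E/\mathcal{O}(-1))\otimes\CC_{y_j}\bigr).
\end{equation}
Note that $\gamma_j|_{o_a}=\prod_{i\ne a}(x_i+y_j)$.

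\subsubsection*{The fixed loci} Let $f:C\to\PP$ be a $\TT$-fixed point of $X$. Its nodes, marked points and contracted components map to coordinate points. Every other component covers a coordinate line and is totally ramified over the two coordinate points on that line \cite{Kon95}.

Form the graph whose vertices are the connected components of $f^{-1}\{o_1,\ldots,o_k\}$ and whose edges are the non-contracted components. It is a tree, because $C$ has genus zero. It has at most $k-1$ edges, because $\deg f=k-1$. It has at least $k$ vertices, because every $o_a$ lies in the image. So there is exactly one vertex over each $o_a$, and each non-contracted component maps isomorphically onto its line. The graph is thus a tree $T$ on $\{1,\ldots,k\}$.

For $a\le k$, the marked point $a$ lies over $o_a$. The marked point $k+j$ lies over $o_{\phi(j)}$, for some function $\phi:\{1,\ldots,\ell\}\to\{1,\ldots,k\}$. Put
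\[m_a:=d_a+1+|\phi^{-1}(a)|.\]
If $m_a=2$, then $a$ is a leaf and $f^{-1}(o_a)$ is just the marked point $a$. If $m_a\ge3$, then $f^{-1}(o_a)$ is a stable curve with $m_a$ distinguished points, which is otherwise arbitrary. None of these maps has a nontrivial automorphism. The components of the fixed locus are therefore
\[Z_{T,\phi}\cong\prod_{a\,:\,m_a\ge3}\M_{0,m_a},\]
one for each pair $(T,\phi)$.

\begin{lemma}\label{lem:normal}
The normal bundle of $Z_{T,\phi}$ in $X$ has Euler class
\[\prod_{a\,:\,m_a\ge3}\ \prod_{b\sim a}(x_b-x_a-\psi_{a,b}),\]
where $\psi_{a,b}$ is the cotangent class on $\M_{0,m_a}$ at the point where the line $\overline{o_ao_b}$ is attached.
\end{lemma}

\begin{proof}
We compute the moving part of the tangent bundle of $X$ in equivariant $K$-theory. On the line $\Lambda_{ab}=\overline{o_ao_b}$, the Euler sequence shows that $H^0(\Lambda_{ab},T_\PP)$ has the weights
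\[0,\qquad\pm(x_a-x_b),\qquad x_c-x_a,\quad x_c-x_b\quad(c\ne a,b).\]
That is, $H^0(\Lambda_{ab},T_\PP)=\tau_a+\tau_b+1$. A section of $f^*T_\PP$ is constant on each contracted subcurve. Since $H^1(C,f^*T_\PP)=0$, we have an exact sequence
\[0\to H^0(C,f^*T_\PP)\to\bigoplus_{ab\in T}H^0(\Lambda_{ab},T_\PP)\oplus\bigoplus_a\tau_a\to\bigoplus_a\tau_a^{\oplus d_a}\to0.\]
Hence $H^0(C,f^*T_\PP)=\sum_a\tau_a+(k-1)\cdot1$.

The normal bundle of $X$ in $\M_{0,n}(\PP,k-1)$ is $\bigoplus_a\tau_a$, which cancels the moving part of $H^0(C,f^*T_\PP)$. Each line of $C$ has exactly two special points, namely its two fixed points, so $\TT$ acts trivially on $\mathrm{aut}(C,\mathbf{p})$. By \eqref{eq:tangent}, the normal bundle of $Z_{T,\phi}$ in $X$ therefore has the class of the moving part of $\mathrm{Def}(C,\mathbf{p})$.

Deformations of the contracted subcurves are fixed by $\TT$, and the two-pointed lines are rigid. What remains are the smoothings of the nodes that join a line to a contracted subcurve. The smoothing space of the node on $\Lambda_{ab}$ over $o_a$ is the tensor product of the tangent lines to the two branches. Its first Chern class is $x_b-x_a-\psi_{a,b}$.
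\end{proof}

\subsubsection*{Summing the contributions} Put $\xi_a:=\sum_{b\sim a}(x_b-x_a)^{-1}$. By \eqref{eq:psi} and Lemma \ref{lem:normal}, a vertex $a$ with $m_a\ge3$ contributes the factor
\[\xi_a^{\,m_a-3}\prod_{b\sim a}\frac{1}{x_b-x_a}\]
to the integral of $1/e(N)$ over $Z_{T,\phi}$. When $m_a=2$ this expression equals $1$, so we may use it at every vertex. Since $m_a-3=(d_a-2)+|\phi^{-1}(a)|$, we get
\[\int_{Z_{T,\phi}}\frac{1}{e(N)}=w_T(x)\prod_{j=1}^\ell\xi_{\phi(j)}.\]
Now apply \eqref{eq:loc} to \eqref{eq:integral}. The sum over $\phi$ factors, which gives
\[\Psi_{k,\ell}=\sum_Tw_T(x)\prod_{j=1}^\ell\Bigl(\sum_{a=1}^k\xi_a\prod_{i\ne a}(x_i+y_j)\Bigr).\]
In the inner sum, the two ends of an edge $ab$ together contribute
\[\frac{\prod_{i\ne a}(x_i+y_j)-\prod_{i\ne b}(x_i+y_j)}{x_b-x_a}=\prod_{i\ne a,b}(x_i+y_j).\]
So the inner sum is $\kappa_T(x;y_j)$, and $\Psi_{k,\ell}=\Phi_{k,\ell}$. \hfill$\Box$

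\subsection{Proof of Corollary \ref{cor:schur}} Let $e_m$ denote the elementary symmetric polynomials. The factorization of $\kappa_T$ gives
\[\prod_{j=1}^\ell\kappa_T(x;y_j)=(k-1)^\ell\prod_{s=1}^{k-2}\ \sum_{m=0}^\ell e_m(y)\,r_{T,s}^{\,\ell-m}.\]
The $e_m(y)$ with $1\le m\le\ell$ are algebraically independent over $\mathbb{Q}(x)$, so we may substitute $h_m(x)$ for $e_m(y)$ in $\Phi_{k,\ell}$. The inner sum becomes $h_\ell(x_1,\ldots,x_k,r_{T,s})$, so the result is $F_{k,\ell}$. By Theorem \ref{thm:class} it is a symmetric polynomial. The substitution does not change the class in $H^*(\Gr(k,n))$, because $c_m(\mathcal{Q})=h_m(x)$ there. Finally, $s_\mu(x)$ represents $\sigma_\mu$ if $\mu_1\le\ell$, and it represents zero otherwise. \hfill$\Box$

\subsection{Conics and twisted cubics}\label{sec:examples} For $k=3$ there are three trees. The path with center $c$ and leaves $a,b$ has
\[w_T=\frac{1}{(x_a-x_c)(x_b-x_c)},\qquad\kappa_T=2y+x_a+x_b.\]
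The sum over $c$ is a divided difference in the three quantities $x_a+x_b$, and we obtain
\[[V(3,n)]=\sum_{m=0}^{n-5}2^m\sigma_m\,h_{n-5-m}(x_1+x_2,\ x_1+x_3,\ x_2+x_3).\]
This is the class computed in \cite{ARS24}. For example, $[V(3,6)]=4\sigma_1$ and $[V(3,7)]=11\sigma_2+6\sigma_{11}$.

For $k=4$ there are four stars and twelve paths. The star with center $c$ and the path with consecutive vertices $a,b,c,d$ have the respective weights
\[\frac{\sum_{i\ne c}(x_c-x_i)^{-1}}{\prod_{i\ne c}(x_c-x_i)}\qquad\text{and}\qquad\frac{1}{(x_a-x_b)(x_b-x_c)^2(x_c-x_d)}.\]
The polynomial $\Phi_{k,\ell}$ does not change when a constant is added to all the $x_i$ and subtracted from all the $y_j$. It is thus determined by its restriction to $e_1(x)=0$. Write $e_i=e_i(x)$, and let $m_\nu$ be the monomial symmetric polynomials in $y$. On this hyperplane the sixteen terms add up to
\[\Phi_{4,4}=30m_{1111}+15m_{211}+9m_{22}+4e_2(m_{11}+3m_2)-6e_3m_1+9e_2^2-12e_4.\]
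In terms of the power sums $P_i$ of the Chern roots of $\mathcal{S}^\vee$, this yields
\begin{align*}
[V(4,8)]&=\tfrac12\bigl(39P_1^4-28P_1P_3+13P_2^2\bigr)\\
&=12\sigma_4+52\sigma_{31}+66\sigma_{22}+52\sigma_{211}+12\sigma_{1111}.
\end{align*}
The five Schubert varieties have degrees $462$, $2970$, $2640$, $2970$ and $462$. So $V(4,8)$ has degree $494208$ in the Pl\"ucker embedding.

\section{Positivity}\label{sec:positive}

\subsection{A tangent space criterion} To show that a product with a Schubert class is nonzero, it is enough to find one transverse point of intersection. This approach is standard in work on the Horn problem; see \cite{Bel06}. We regard a partition $\lambda$ as its set of boxes $(i,j)$ with $j\le\lambda_i$. We also write $\Mat_{k,\ell}=\CC^k\otimes\CC^\ell$.

\begin{definition}
Let $\lambda$ be a partition inside the $k\times\ell$ rectangle. A linear subspace $\Theta\subseteq\Mat_{k,\ell}$ \emph{fills} $\lambda$ if there are bases $\alpha_1,\ldots,\alpha_k$ of $(\CC^k)^\vee$ and $\beta_1,\ldots,\beta_\ell$ of $(\CC^\ell)^\vee$ such that the functionals $\alpha_i\otimes\beta_j$, for $(i,j)\in\lambda$, are linearly independent on $\Theta$.
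\end{definition}

\begin{lemma}\label{lem:criterion}
If the tangent space to $\Cau_{k,\ell}$ at a smooth point fills $\lambda$, then $\sigma_\lambda\cdot[V(k,n)]\ne0$.
\end{lemma}

\begin{proof}
Let $L\in V(k,n)$ be the point in question. The conormal space at $L$ of a Schubert cell of type $\lambda$ through $L$ is spanned by the $\alpha_i\otimes\beta_j$ with $(i,j)\in\lambda$, for suitable bases. The stabilizer of $L$ in $\mathrm{GL}_n$ acts on the tangent space $\mathrm{Hom}(L,\CC^n/L)$ through the full group $\mathrm{GL}_k\times\mathrm{GL}_\ell$, so every pair of bases occurs for some flag. Hence some Schubert cell of type $\lambda$ meets $V(k,n)$ transversally at $L$. All nearby translates of this cell then meet $V(k,n)$ as well. By Kleiman's theorem \cite{Kle74}, the intersection with a general translate of its closure is an effective cycle of class $\sigma_\lambda\cdot[V(k,n)]$. We have just seen that this cycle is nonempty.
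\end{proof}

We will also use the following fact from linear algebra.

\begin{lemma}\label{lem:two}
Let $M_1,M_2$ be linearly independent $k\times\ell$ matrices such that $M_1z$ and $M_2z$ are linearly dependent for every $z\in\CC^\ell$. Then $M_1$ and $M_2$ have rank one and the same image.
\end{lemma}

\begin{proof}
Suppose that $M_1$ has rank at least two. Then the entries of $M_1z$ are linear forms in $z$ without a common factor. The identity $M_1z\wedge M_2z=0$ forces $M_2z=g(z)M_1z$ for a polynomial $g$, which is constant for reasons of degree. This contradicts independence. So $M_1$ has rank one, and by symmetry so does $M_2$. Taking $z$ outside both kernels shows that their images agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:positive}} The main point is the following.

\begin{proposition}\label{prop:fills}
Let $k,\ell\ge2$. The tangent space to $\Cau_{k,\ell}$ at a general point fills every partition $\lambda$ of $2k+2\ell-4$ inside the $k\times\ell$ rectangle.
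\end{proposition}

\begin{proof}
We use induction on $k+\ell$. If $k=2$ or $\ell=2$, then $\Cau_{k,\ell}=\Mat_{k,\ell}$ and there is nothing to prove. So let $k,\ell\ge3$.

\emph{Removing two boxes.} Suppose that $\lambda$ had at least three boxes in column $\ell$ and at least three in row $k$. It would then contain three full rows and three full columns, and hence at least $3k+3\ell-9>2k+2\ell-4$ boxes. This is impossible. The transpose of a Cauchy matrix is a Cauchy matrix, so we may assume that $\lambda$ has at most two boxes in column $\ell$.

We now remove two boxes from $\lambda$, in different rows, so as to leave a partition $\nu$ inside the $k\times(\ell-1)$ rectangle. Note that $\lambda$ has at least two nonempty rows. If column $\ell$ has two boxes, we remove both. If it has one, we remove that box and the last box of the last nonempty row. If it has none, we remove the last box of each of the last two nonempty rows. Call the removed boxes $(i_1,j_1)$ and $(i_2,j_2)$, with $i_1<i_2$.

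\emph{Degenerating the last column.} Fix a general Cauchy matrix $C'\in\Cau_{k,\ell-1}$, with parameters $a_i,p_i$ for its rows. Its tangent space $\Theta'\subseteq\CC^k\otimes\CC^{\ell-1}$ has dimension $|\nu|$, and by induction it fills $\nu$. Put
\[v(q):=\Bigl(\frac{a_1}{q-p_1},\ldots,\frac{a_k}{q-p_k}\Bigr)\in\CC^k,\]
and let $\epsilon$ be the last basis vector of $\CC^\ell$. The matrices $C'+b\,v(q)\otimes\epsilon$ are Cauchy matrices. Differentiating them with respect to $b$ and $q$ gives, up to a nonzero scalar, the tangent vectors $v(q)\otimes\epsilon$ and $v'(q)\otimes\epsilon$. Differentiating with respect to the parameters of $C'$ gives tangent vectors whose limits as $b\to0$ span $\Theta'$. The rank of a matrix is lower semicontinuous, so it suffices to show that
\[\Theta_q:=\Theta'\oplus\bigl(\langle v(q),v'(q)\rangle\otimes\epsilon\bigr)\]
fills $\lambda$ for some $q$.

\emph{Choosing the bases.} Take bases $\alpha_1,\ldots,\alpha_k$ and $\beta'_1,\ldots,\beta'_{\ell-1}$ which show that $\Theta'$ fills $\nu$, and set $\beta'_\ell=0$. For $z\in\CC^\ell$ with $z_\ell\ne0$, extend each $\beta'_j$ to a functional $\beta_j$ on $\CC^\ell$ by $\beta_j(\epsilon)=z_j$. Then $\beta_1,\ldots,\beta_\ell$ is a basis.

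To a matrix $M=(M_{ij})$ supported on $\lambda$ we attach the functional $\sum M_{ij}\,\alpha_i\otimes\beta_j$. Its restriction to $\Theta'$ does not depend on $z$. The functionals indexed by $\nu$ restrict to a basis of the dual of $\Theta'$. So the matrices whose functionals vanish on $\Theta'$ form a two-dimensional space. This space has a basis $M_1,M_2$, where $M_s$ has the entry $1$ in position $(i_s,j_s)$ and is otherwise supported on $\nu$.

We claim that $M_1z$ and $M_2z$ are independent for general $z$. If not, then by Lemma \ref{lem:two} all the columns of $M_1$ and $M_2$ are multiples of a single vector $u$. Column $j_2$ of $M_2$ shows that $u_{i_2}\ne0$. Column $j_1$ of $M_1$ is a nonzero multiple of $u$, so $M_1$ has a nonzero entry in position $(i_2,j_1)$. This forces $(i_2,j_1)\in\nu$. But $\nu$ is a partition which does not contain $(i_1,j_1)$, and $i_1<i_2$. This contradiction proves the claim.

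Fix such a $z$, and define the rational functions
\[g_s(q):=\sum_{i=1}^k(M_sz)_i\,\alpha_i(v(q)),\qquad s=1,2.\]
The coordinates of $v(q)$ are linearly independent functions of $q$, so $g_1$ and $g_2$ are linearly independent. Their Wronskian $g_1g_2'-g_1'g_2$ is therefore nonzero at a general $q$. The functional of $M_s$ takes the values $g_s(q)$ and $g_s'(q)$ on $v(q)\otimes\epsilon$ and $v'(q)\otimes\epsilon$. So no nonzero combination of $M_1$ and $M_2$ vanishes on $\Theta_q$, which means that $\Theta_q$ fills $\lambda$.
\end{proof}

The coefficient $c_\mu(k,n)$ is the degree of $\sigma_\lambda\cdot[V(k,n)]$, where $\lambda$ is the complement of $\mu$ in the rectangle. It is positive by Lemma \ref{lem:criterion} and Proposition \ref{prop:fills}.

More generally, any partition $\lambda$ in the rectangle with $|\lambda|\le2n-4$ is contained in one of size exactly $2n-4$. So it is filled too, and $\sigma_\lambda\cdot[V(k,n)]$ is a nonzero effective class. The class of a closed subvariety $Y$ of codimension at most $2n-4$ is a nonzero, nonnegative combination of such $\sigma_\lambda$. Hence $[Y]\cdot[V(k,n)]\ne0$, and $Y$ meets $V(k,n)$. \hfill$\Box$

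\begin{remark}
Corollary \ref{cor:schur} computes the numbers $c_\mu(k,n)$ and Theorem \ref{thm:positive} shows that they are positive, but we do not have a cancellation-free rule for them. It would be interesting to find objects that they count, reducing to permutations with $k-2$ descents when $\mu$ is the $(k-2)\times(\ell-2)$ rectangle.
\end{remark}

\subsection{Proof of Corollary \ref{cor:codes}} The subspaces $L$ with $A\subseteq L\subseteq B$ form a general translate $\Omega$ of a Schubert variety of dimension $(k-a)(\ell-b)$. The variety $V(k,n)$ has codimension $(k-2)(\ell-2)$. If the inequality fails, then $\Omega\cap V(k,n)$ is empty by Kleiman's theorem. If it holds, then the intersection is nonempty by Theorem \ref{thm:positive}, and it has the expected dimension. The subspaces \eqref{eq:GRS} contain a dense open subset of $V(k,n)$. The complement of this open subset meets $\Omega$ in smaller dimension, again by Kleiman's theorem. So $\Omega$ contains a subspace of the form \eqref{eq:GRS}. \hfill$\Box$

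\section{Gale duality}\label{sec:gale}

\subsection{Background} On Grassmannians the Gale transform is the isomorphism $\Gr(k,n)\cong\Gr(\ell,n)$ given by $L\mapsto L^\perp$ \cite{EP00}. It sends the row span of $[\,I_k\,|\,C\,]$ to the row span of $[\,-C^t\,|\,I_\ell\,]$. Cauchy matrices are preserved by transposition and by change of sign. So Lemma \ref{lem:chart} recovers the known fact that the Gale transform carries $V(k,n)$ onto $V(\ell,n)$. In particular $c_\mu(k,n)=c_{\mu'}(\ell,n)$, where $\mu'$ is the conjugate partition.

\subsection{Proof of Corollary \ref{cor:gale}} Transposition is an isomorphism $\Mat_{k,\ell}\to\Mat_{\ell,k}$ which takes $\Cau_{k,\ell}$ onto $\Cau_{\ell,k}$. It exchanges the row weights $x_i$ with the column weights $y_j$. Hence $\Psi_{k,\ell}(x;y)=\Psi_{\ell,k}(y;x)$. We showed in \S\ref{sec:maps} that $\Psi=\Phi$, so the corollary follows. \hfill$\Box$

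\medskip

The class of $V(k,n)$ can thus always be computed with trees on $\min(k,n-k)$ vertices. In the extreme case $\ell=2$, the identity reads
\[\sum_Tw_T(x)\,\kappa_T(x;y_1)\,\kappa_T(x;y_2)=1,\]
where the sum has $k^{k-2}$ terms. Its right-hand side is the number of rational normal curves through $k+2$ general points of $\PP^{k-1}$.

\end{document}
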